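\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathbf M}
\newcommand{\Nm}{\mathbf N}
\newcommand{\I}{\mathbf I}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\gR}{\gamma^{\mathrm R}_k}
\newcommand{\Fill}{\operatorname{Fillvol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Pack}{\operatorname{Pack}}
\newcommand{\rs}{\mathbin{\llcorner}}

\begin{document}

\title[Metric entropy of manifolds and currents]{The metric entropy of manifolds and integral currents with bounded diameter and volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Wenger's compactness theorem, the $k$-dimensional integral currents in metric spaces with bounded diameter, mass and boundary mass form a compact family for the intrinsic flat distance. We determine how large this family is. The logarithm of the number of $\eps$-balls needed to cover it is asymptotic to $c\,\eps^{-2k}\log(1/\eps)$, and we compute $c$ from the mass bound and the optimal constant in Gromov's filling inequality. The corresponding formula holds for packing numbers, for the filling distance between cycles, and for closed oriented Riemannian manifolds.
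\end{abstract}

\maketitle

\section{Introduction}

Wenger \cite{W11} proved that a sequence of oriented Riemannian manifolds, or of integral currents in metric spaces, with bounded diameter, volume and boundary volume has a subsequence which converges in the flat distance after isometric embedding into a common space. In the language of Sormani and Wenger \cite{SW}, such bounds make a family precompact for the intrinsic flat distance. Thus there are only finitely many of these objects up to a given error $\eps$. The theorem does not say how many.

In this article we find the exact asymptotics of the logarithm of this number, the $\eps$-entropy of Kolmogorov and Tikhomirov \cite{KT}. We begin with manifolds. For $k\ge2$ let $\mathcal R_k(V,D)$ be the class of closed connected oriented Riemannian $k$-manifolds of volume at most $V$ and diameter at most $D$. Embedding a manifold $M$ isometrically, as a metric space, into $\ell^\infty$ gives a cycle $[M]$. The best constant in Gromov's filling inequality \cite{Gr} is
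\[
 \gR:=\sup_M\frac{\Fill([M])}{\Vol(M)^{1+1/k}}\in(0,\infty),
\]
where $M$ runs over all closed connected oriented Riemannian $k$-manifolds. For a class $\mathcal C$ we write $\Cov(\mathcal C,\eps)$ for the least number of closed $\eps$-balls covering $\mathcal C$. The centers may be arbitrary integral currents, or arbitrary integral cycles when the filling distance is used. Both distances are recalled in Section~\ref{s:prelim}.

\begin{thm}\label{t:riem}
Let $k\ge2$ and $V,D>0$. For the filling distance, and also for the intrinsic flat distance,
\[
 \lim_{\eps\to0}\frac{\log\Cov(\mathcal R_k(V,D),\eps)}{\eps^{-2k}\log(1/\eps)}
 =\frac12\left(\frac{(k\gR)^k\,V^{k+1}}{(k+1)^{k+1}}\right)^2 .
\]
\end{thm}

The general result concerns the integral currents of Ambrosio and Kirchheim \cite{AK}. Let $\mathcal M_k(V,A,D)$ be the class of all $T\in\I_k(X)$, with $X$ any complete metric space, such that
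\[
 \M(T)\le V,\qquad \M(\partial T)\le A,\qquad \diam(\spt T)\le D .
\]
These are the hypotheses of \cite[Theorem 1.2]{W11}. The relevant constant is now
\[
 \gamma_k:=\sup\left\{\frac{\Fill(T)}{\M(T)^{1+1/k}}:\ T\in\I_k(\ell^\infty),\ \partial T=0,\ T\ne0\right\}\in(0,\infty).
\]
Let $\Pack(\mathcal C,\eps)$ be the largest number of members of $\mathcal C$ with mutual distances greater than $2\eps$. Clearly $\Pack\le\Cov$. Our main result contains Theorem~\ref{t:riem} and allows the diameter bound to vary with $\eps$.

\begin{thm}\label{t:main}
Fix $k\ge1$, $V>0$ and $A\ge0$, and consider either of the cases
\begin{enumerate}
\item[(G)] $\mathcal C=\mathcal M_k(V,A,D)$ and $\gamma=\gamma_k$;
\item[(R)] $k\ge2$, $A=0$, $\mathcal C=\mathcal R_k(V,D)$ and $\gamma=\gR$.
\end{enumerate}
Put
\[
 n(\eps):=\frac{(k\gamma)^k\,V^{k+1}}{(k+1)^{k+1}\,\eps^k}.
\]
Then, for the intrinsic flat distance, both $\log\Cov(\mathcal C,\eps)$ and $\log\Pack(\mathcal C,\eps)$ equal
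\[
 \Big(\frac12+o(1)\Big)\,n(\eps)^2\,\log\frac D\eps
 \qquad\text{as }\eps\to0\text{ and }D/\eps\to\infty .
\]
If $A=0$, the same holds for the filling distance.
\end{thm}

So the diameter enters only logarithmically, and the boundary mass does not affect the leading term. Some condition on $D/\eps$ is necessary, since for small $D/\eps$ coning shows that the whole class lies within $\eps$ of the zero current. For fixed bounds, the theorem shows that among any $m$ members of $\mathcal C$ there are two at distance $O((\log\log m/\log m)^{1/2k})$, and that this order is optimal. The proof does not use Wenger's theorem, which we deduce from Theorem~\ref{t:main} in Section~\ref{s:limits}.

We know of no earlier estimate for these covering numbers. The closest results are qualitative: Wenger's theorem itself and its pointed version due to Lang and Wenger \cite{LW}. In a fixed Euclidean space one obtains explicit nets from the deformation theorem of Federer and Fleming \cite{FF}, which Basso, Wenger and Young \cite{BWY} carried over to a metric setting. The constants there depend on the dimension of the ambient space, and no bound on that dimension is available here.

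We do not determine the numbers $\gamma_k$ and $\gR$. Already $\gamma_1$ is tied to Gromov's filling area problem for the circle; the work of Z\"ust \cite{Z} gives $\gamma_1\ge 11/80$. Also, the topology of the manifolds in Theorem~\ref{t:riem} is unrestricted, and our lower bound uses this freedom.

The formula has a simple explanation. The currents which are hardest to describe consist of about $(k+1)n(\eps)$ small cycles, each nearly extremal for the filling inequality. An error $\eps$ pays for filling all but $n(\eps)$ of them. The remaining ones have about $n(\eps)^2/2$ mutual distances, each with about $D/\eps$ distinguishable values. For the upper bound we show in Section~\ref{s:dec} that every current is, up to an error of about $\eps$, supported in about $n(\eps)$ small balls. In Section~\ref{s:count} we show that everything except the distances between these balls can be described with $O(\eps^{-2k})$ bits. Section~\ref{s:proof} completes the proof.

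\section{Preliminaries}\label{s:prelim}

Balls $B(x,t)$ are closed. A set is \emph{$t$-separated} if its points have mutual distances greater than $t$. We write $E:=\ell^\infty(\mathbb N)$. Every separable metric space embeds isometrically into $E$, Lipschitz maps into $E$ extend with the same Lipschitz constant, and balls in $E$ are $1$-Lipschitz retracts of $E$. The symbol $c_k$ denotes positive constants depending only on $k$.

\subsection{Integral currents}
We use the notation of \cite{AK} and put $\Nm(T):=\M(T)+\M(\partial T)$. Mass measures are concentrated on $\sigma$-compact sets, so supports are separable. An integer rectifiable current is integral if its boundary has finite mass, and the integer rectifiable currents are complete for the mass norm. We need three further facts.

\emph{Slicing} \cite[Theorems 5.6, 5.7]{AK}. Let $T\in\I_m(X)$ with $m\ge1$, let $u$ be a $\lambda$-Lipschitz function, and put
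\[
 \langle T,u,t\rangle:=\partial(T\rs\{u\le t\})-(\partial T)\rs\{u\le t\}.
\]
For almost every $t$, both $T\rs\{u\le t\}$ and $\langle T,u,t\rangle$ are integral, and
\[
 \M(\langle T,u,t\rangle)\le\lambda\,\tfrac{d}{dt}\|T\|(\{u\le t\}).
\]

\emph{Homotopies and cones} \cite[Section 10]{AK}, \cite[Section 2]{W05}. Let $T$ be an integral $m$-current with bounded support, and let $f,g\colon\spt T\to E$ be $\lambda$-Lipschitz with $\|f-g\|\le\delta$. The affine homotopy from $f$ to $g$ gives a current $h(T)\in\I_{m+1}(E)$, additive in $T$, with
\begin{equation}\label{e:hom}
 \partial h(T)=g_\#T-f_\#T-h(\partial T),\qquad \M(h(T))\le c_m\lambda^m\delta\,\M(T).
\end{equation}
The term $h(\partial T)$ is absent if $m=0$. For $T\in\I_m(E)$, $f\equiv p$ and $g=\mathrm{id}$ we obtain the cone $p*T$. If $\spt T\subset B(p,t)$, then $\M(p*T)\le c_mt\,\M(T)$. The cone is supported in the closed convex hull of $p$ and $\spt T$, and
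\[
 \partial(p*T)=T-p*\partial T .
\]
For $m=0$ the last term is to be read as $T(1)\delta_p$. The simplex with vertices $p_0,\dots,p_k$ is $[p_0,\dots,p_k]:=p_0*\dots*p_{k-1}*\delta_{p_k}$.

\emph{The filling inequality} \cite{Gr,W05}. For a cycle $T\in\I_m(E)$ let $\Fill(T)$ be the infimum of $\M(W)$ over all $W\in\I_{m+1}(E)$ with $\partial W=T$. Then $\gamma_m<\infty$ for all $m\ge1$. By the properties of $E$ listed above, $\Fill$ does not increase under $1$-Lipschitz maps of the support, so it does not depend on the isometric embedding. A cycle supported in a ball can be filled inside that ball at no extra cost.

\subsection{Flat and filling distances}
The flat norm $\F(T)$ is the infimum of $\M(U)+\M(W)$ over all integral $U,W$ with $T=U+\partial W$. For integral $k$-currents $T,T'$ in possibly different spaces, the intrinsic flat distance \cite{SW} is
\[
 d_\F(T,T'):=\inf\F(\varphi_\#T-\varphi'_\#T'),
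\]
where $\varphi,\varphi'$ are isometric embeddings of $\spt T,\spt T'$ into a common complete metric space. One may always take this space to be $E$. For cycles, the filling distance $d_{\mathrm{fill}}\ge d_\F$ is defined in the same way with $U=0$. Both are pseudometrics, as one sees by gluing ambient spaces.

\begin{lem}\label{l:comp}
Let $T$ be an integral $k$-current with bounded support. Let $f$ be a $\lambda$-Lipschitz map from $\spt T$ to a complete metric space, $\lambda\ge1$, which changes distances by at most $\delta$. Then $d_\F(T,f_\#T)\le c_k\lambda^k\delta\,\Nm(T)$. If $\partial T=0$, the same holds for $d_{\mathrm{fill}}$.
\end{lem}

\begin{proof}
Let $(x_i)$ be dense in $\spt T$, and define maps into $E$ by
\[
 u(x):=\big(d(x,x_i)-d(x_1,x_i)\big)_i,\qquad v(y):=\big(d(y,f(x_i))-d(x_1,x_i)\big)_i .
\]
Then $u$ is isometric on $\spt T$, the map $v$ is isometric on the closure of $f(\spt T)$, and $\|u-v\circ f\|\le\delta$. Apply \eqref{e:hom} to $u$ and $v\circ f$.
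\end{proof}

The constant in Theorem~\ref{t:main} comes from the following form of Stechkin's inequality for best $n$-term approximation.

\begin{lem}\label{l:ste}
If $m_1\ge m_2\ge\dots\ge0$ and $\sum m_i\le V$, then for every integer $n\ge1$
\[
 \sum_{i>n}m_i^{1+1/k}\le\frac{k}{n^{1/k}}\Big(\frac{V}{k+1}\Big)^{1+1/k}.
\]
\end{lem}

\begin{proof}
The sum is at most $m_n^{1/k}(V-nm_n)$, which is largest for $m_n=V/((k+1)n)$.
\end{proof}

Note that the definition of $n(\eps)$ is equivalent to
\begin{equation}\label{e:n}
 \gamma\,\frac{k}{n(\eps)^{1/k}}\Big(\frac{V}{k+1}\Big)^{1+1/k}=\eps .
\end{equation}

\section{A decomposition with a sharp number of pieces}\label{s:dec}

In this section $\mathcal C$, $\gamma$ and $n(\eps)$ are as in Theorem~\ref{t:main}, and $C$ denotes constants depending only on $k,V,A$. We regard the members of $\mathcal C$ as currents in $E$.

\begin{thm}\label{t:dec}
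There is a constant $C_0=C_0(k,V,A)$, and for every $\eta\in(0,\frac12)$ there are $L\ge1$ and $\eps_0\in(0,1)$ depending only on $\eta,k,V,A$, with the following property. Let $0<\eps\le\eps_0$, $\rho:=\eta\eps$ and $D>0$. For every $T\in\mathcal C$ there is $R\in\I_k(E)$ such that
\begin{enumerate}
\item[(i)] $\F(T-R)\le(1+C_0\eta)\eps$;
\item[(ii)] $\Nm(R)\le C_0$;
\item[(iii)] for $0<t\le\rho$, every $t$-separated subset of $\spt R$ has at most $C_0t^{-k}$ points;
\item[(iv)] $\spt R$ is covered by at most $(1+C_0\eta)n(\eps)$ balls of radius $L\rho$ whose centers have mutual distances at most $2D$.
\end{enumerate}
If $A=0$, then $\partial R=0$ and (i) holds with $\Fill$ in place of $\F$.
\end{thm}

\subsection{Removing thin parts}
The first lemma plays the role of the decomposition theorem in \cite[Section 3]{W11}. Its proof adapts the variational argument of \cite[Theorem 10.6]{AK}, which is also used there.

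\begin{lem}\label{l:reg}
Let $Q$ be $E$ or a ball in $E$, and let $m\ge1$, $T\in\I_m(Q)$ and $\rho>0$. Then $T=R+\partial W$ with $R\in\I_m(Q)$ and $W\in\I_{m+1}(Q)$, where
\[
 \M(R)+\rho^{-1}\M(W)\le\M(T)
\]
and $\|R\|(B(x,t))\ge c_mt^m$ whenever $x\in\spt R$ and $0<t\le\min\{\rho,\dist(x,\spt\partial T)\}$.
\end{lem}

\begin{proof}
The metric $d(W,W'):=\M(\partial W-\partial W')+\rho^{-1}\M(W-W')$ on $\I_{m+1}(Q)$ is complete, and $\Phi(W):=\M(T-\partial W)+\rho^{-1}\M(W)$ is continuous. By Ekeland's principle \cite{Ek} there is $W$ with $\Phi(W)\le\Phi(0)$ and $\Phi(W)\le\Phi(W')+\frac12d(W,W')$ for all $W'$. Put $R:=T-\partial W$.

Let $x\in\spt R$, $R_t:=R\rs B(x,t)$ and $\beta(t):=\M(R_t)>0$. For almost every $t<\dist(x,\spt\partial T)$, the current $R_t$ is integral and $\M(\partial R_t)\le\beta'(t)$. Choose $a=a(m)>0$ with $2\gamma_m2^{1+1/m}a^{1/m}\le1/12$, and consider such a $t$ with $\beta=\beta(t)\le a\rho^m$. We claim that no $S\in\I_m(Q)$ satisfies $\partial S=\partial R_t$ and $\M(S)\le\beta/6$. Otherwise $R_t-S=\partial Y$ for some $Y\in\I_{m+1}(Q)$ with
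\[
 \M(Y)\le2\gamma_m(2\beta)^{1+1/m}\le\rho\beta/12 .
\]
Comparing $W$ with $W+Y$ then gives the contradiction
\[
 0\le-\tfrac12\beta+\tfrac32\big(\M(S)+\rho^{-1}\M(Y)\big)\le-\tfrac18\beta .
\]
For $m\ge2$ the claim implies $\gamma_{m-1}\beta'(t)^{m/(m-1)}\ge\beta(t)/6$. For $m=1$ it implies $\partial R_t\ne0$ and hence $\beta'(t)\ge1$. In both cases $(\beta^{1/m})'\ge c_m$ almost everywhere as long as $\beta\le a\rho^m$. Integration yields the density bound.
\end{proof}

\subsection{Closing up a Riemannian domain}
The next lemma is needed only in case (R). It is in the spirit of Gromov's observation that filling volume is insensitive to topology \cite[Appendix 2]{Gr}.

\begin{lem}\label{l:cap}
Let $M\subset E$ be an isometrically embedded closed connected oriented Riemannian $k$-manifold, $k\ge2$. Let $\Omega\subset M\cap B(x,t)$ be a compact domain with smooth boundary. Then
\[
 \Fill\big([\Omega]-x*\partial[\Omega]\big)\le\gR\big(\Vol(\Omega)+2^{k/2}t\Vol(\partial\Omega)\big)^{1+1/k}.
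\]
\end{lem}

\begin{proof}
Form the closed oriented manifold $M'=\Omega\cup(\partial\Omega\times[0,1])\cup(-\Omega)$. Let $f\colon M'\to E$ be the inclusion on $\Omega$, the map $(y,u)\mapsto x+u(y-x)$ on the collar, and the constant $x$ on $-\Omega$. Then $f_\#[M']=[\Omega]-x*\partial[\Omega]$.

Let $g$ be the metric tensor of $M$. On the three pieces of $M'$, the squared speed of $f$ along curves is bounded by the quadratic forms $g$, $2(g|_{\partial\Omega}+t^2du^2)$ and $0$, respectively. Extend each form slightly beyond its piece and cut it off there. Add the three forms and a small multiple of a fixed metric. This gives smooth metrics on $M'$ for which $f$ is $1$-Lipschitz on each component, with volumes tending to $\Vol(\Omega)+2^{k/2}t\Vol(\partial\Omega)$. Now apply the definition of $\gR$ to each component and use the superadditivity of $v\mapsto v^{1+1/k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:dec}}

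\emph{Step 1: regularization.} Let $Q$ be a ball of radius $D$ containing $\spt T$. If $k\ge2$, Lemma~\ref{l:reg} applied to $\partial T$ gives $\partial T=S+\partial U$ in $Q$, with $\M(S)\le A$ and $\M(U)\le\rho A$. If $k=1$, put $S:=\partial T$ and $U:=0$. Applying the lemma to $T-U$ we get, in $Q$,
\[
 T=R_0+U+\partial W,\qquad\partial R_0=S,\qquad\M(R_0)+\rho^{-1}\M(W)\le V+\rho A .
\]
Put $K:=\spt R_0$ and let $0<t\le\rho$. A $t$-separated subset of $\spt S$ has at most $Ct^{1-k}$ points. For $k\ge2$ this follows from the density bound, and for $k=1$ from the fact that $\spt S$ has at most $A$ points.

Now take a $t$-separated subset of $K$. Its points at distance more than $t/3$ from $\spt S$ are centers of disjoint balls of $\|R_0\|$-measure at least $c_kt^k$. Its other points can be moved to a $t/3$-separated subset of $\spt S$. So it has at most $Ct^{-k}$ points.

\emph{Step 2: isolated clusters.} Put $H:=1+2e^{1/\eta}$ and $t_j:=(6H)^j\rho$. Let $X_0$ be a maximal $\rho$-separated subset of $K$, and let $X_{j+1}$ be a maximal $t_{j+1}$-separated subset of $X_j$. Every point of $K$ lies within $t_0+\dots+t_j\le2t_j$ of $X_j$. Since $|X_0|\le C\eta^{-k}\eps^{-k}$, there is $j\le C\eta^{-k-1}$ with
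\[
 |X_j\setminus X_{j+1}|\le\eta\eps^{-k}.
\]
Fix this $j$ and put $h:=2t_j$, so that $t_{j+1}=3Hh$. Then $(3H+1)h\le L\rho$ for some $L=L(\eta,k,V,A)$.

Let $Y$ be the union of $X_j\setminus X_{j+1}$ and a maximal $\rho$-separated subset of $\spt S$. If $\eps_0$ is small, then $|Y|\le2\eta\eps^{-k}$. Let $x_1,\dots,x_p$ be the points of $X_{j+1}$ at distance more than $3Hh$ from $Y$, and put $B_i:=B(x_i,Hh)$. All other points of $X_j$ are at distance more than $3Hh$ from $x_i$. Hence the balls $B_i$ are pairwise disjoint, they miss $\spt S$, and
\[
 K\cap B_i\subset B(x_i,h),\qquad K\setminus\bigcup_iB_i\subset\bigcup_{y\in Y}B(y,L\rho).
\]
By slicing, each $R_i:=R_0\rs B_i$ is an integral cycle.

\emph{Step 3: the cost of filling a cluster.} We claim that there are numbers $m_i\ge0$ with
\begin{equation}\label{e:cost}
 \Fill(R_i)\le\gamma\,m_i^{1+1/k}+\|W\|(B_i),\qquad\sum_im_i\le V+C\eta .
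\end{equation}
In case (G) take $m_i:=\M(R_i)$.

In case (R) we have $T=[M]$ and $U=0$. The measure $\mu:=\|T\|+\rho^{-1}\|W\|$ has total mass at most $2V$. Fix $i$. There is a $2$-Lipschitz function $u$ on $E$ which is smooth on $M$ and differs from $\|\cdot-x_i\|$ by at most $h$: approximate on $M$, extend, and truncate. For $2h<t<(H-1)h$ we have
\[
 B(x_i,h)\subset\{u\le t\}\subset B_i\cap B(x_i,2t).
\]
Put $\beta(t):=\mu(\{u\le t\})$. The integral of $dt/t$ over this interval is $1/\eta$, so $t\beta'(t)\le\eta\mu(B_i)$ on a set of positive measure. In this set choose a regular value $t$ of $u|_M$ at which slicing applies to $T$ and $W$. With $\Omega:=M\cap\{u\le t\}$ we have
\[
 \Vol(\partial\Omega)\le2\beta'(t),\qquad \M(\langle W,u,t\rangle)\le2\rho\beta'(t)\le2t\beta'(t).
\]
Restricting $T-R_0=\partial W$ to $\{u\le t\}$ gives
\[
 R_i=\big([\Omega]-x_i*\partial[\Omega]\big)+\big(x_i*\partial[\Omega]+\langle W,u,t\rangle\big)-\partial(W\rs\{u\le t\}).
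\]
The second bracket is a cycle of mass at most $C\eta\mu(B_i)$. Fill it using the constant $\gamma_k$, and fill the first bracket using Lemma~\ref{l:cap}. This proves \eqref{e:cost} with $m_i:=\|T\|(B_i)+C\eta\mu(B_i)$.

\emph{Step 4: discarding clusters.} Order the clusters so that $m_1\ge m_2\ge\dots$. Put $n:=\lceil n(\eps)\rceil$ and $R:=R_0-\sum_{i>n}R_i$. By \eqref{e:cost}, Lemma~\ref{l:ste} and \eqref{e:n},
\[
 \F(T-R)\le\M(U)+2\M(W)+(1+C\eta/V)^{1+1/k}\eps\le(1+C\eta)\eps .
\]
Since $R$ is the restriction of $R_0$ to the complement of $\bigcup_{i>n}B_i$ and $\partial R=S$, properties (ii) and (iii) follow from Step 1. Its support is covered by at most $n+|Y|\le(1+C\eta)n(\eps)$ balls of radius $L\rho$ centered in $Q$, which is (iv). If $A=0$, then $S$ and $U$ vanish, and the last assertion follows. \qed

\section{Counting currents at small scales}\label{s:count}

The goal of this section is the following estimate.

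\begin{thm}\label{t:count}
Let $C_0,L\ge1$, $0<\rho\le\frac12$, $D>0$, and let $q$ be an integer with $1\le q\le C_0\rho^{-k}$. Consider all $R\in\I_k(E)$ which satisfy (ii) and (iii) of Theorem~\ref{t:dec} and whose support is covered by $q$ balls of radius $L\rho$ with centers at mutual distances at most $2D$. These currents can be divided into at most
\[
 (2D/\rho+1)^{q^2/2}\exp(C_L\rho^{-2k})
\]
classes of $d_\F$-diameter at most $C\rho$. The cycles in each class have mutual filling distances at most $C\rho$. Here $C$ depends only on $k,C_0$, and $C_L$ only on $k,C_0,L$.
\end{thm}

The proof rests on an approximation by simplicial chains which is independent of the ambient dimension but loses logarithmic factors. To absorb this loss we apply it at a scale much smaller than $\rho$. We cannot afford to record all distances at that scale, but it suffices to know them up to a bounded factor, and this is cheap.

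\subsection{Approximation by simplicial chains}
Throughout this subsection $0<s\le1$, the closed set $K\subset E$ is covered by balls $B(y_1,s),\dots,B(y_N,s)$, and $\Lambda:=4\log(N+1)\ge2$. The first lemma is the region growing argument of \cite{LR,GVY}, applied to currents.

\begin{lem}\label{l:grow}
Let $S_1,\dots,S_p\in\I_m(E)$, $m\ge1$, be supported in $K$, and let $w_1,\dots,w_p>0$. There is a partition of $K$ into Borel sets $K_j\subset B(y_j,2s)$, $1\le j\le N$, such that all $S_a\rs K_j$ are integral and
\[
 \sum_{a,j}w_a\M(\partial(S_a\rs K_j))\le\sum_aw_a\Big(\M(\partial S_a)+\frac\Lambda s\,\M(S_a)\Big).
\]
\end{lem}

\begin{proof}
Let $\mu:=\sum w_a\|S_a\|$, which we may assume is nonzero. Suppose $K_1,\dots,K_{j-1}$ have been chosen, let $G$ be the rest of $K$, and suppose that all $S_a\rs G$ are integral. The nondecreasing function
\[
 \beta(t):=\mu(K)/N+\mu(G\cap B(y_j,t))
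\]
satisfies $\beta(2s)\le(N+1)\beta(s)$. Hence $\beta'(t)\le\Lambda\beta(t)/(4s)$ on a subset of $(s,2s)$ of positive measure. Choose such a $t$ at which slicing by $\|\cdot-y_j\|$ applies to all $S_a\rs G$, and put $K_j:=G\cap B(y_j,t)$.

Splitting each $S_a\rs G$ into $S_a\rs K_j$ and $S_a\rs(G\setminus K_j)$ raises the weighted sum of boundary masses by at most
\[
 2\beta'(t)\le\frac{\Lambda}{2s}\Big(\frac{\mu(K)}N+\mu(K_j)\Big).
\]
After $N$ steps $K$ is exhausted, and the total increase is at most $\Lambda\mu(K)/s$.
\end{proof}

We now cut and cone repeatedly, a procedure familiar from \cite{Gr} and from the proof of the compactness theorem in \cite{AK}. It is essential that all currents of a given dimension are cut by the same partition.

\begin{prop}\label{p:disc}
Let $T\in\I_k(E)$ be supported in $K$. There are integers $a_J$, indexed by $J=(j_0,\dots,j_k)\in\{1,\dots,N\}^{k+1}$, with $\sum|a_J|\le(\Lambda/s)^k\Nm(T)$, such that for every $\lambda$-Lipschitz map $f\colon E\to E$ with $\lambda\ge1$,
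\[
 \F\Big(f_\#T-\sum_Ja_J[f(y_{j_0}),\dots,f(y_{j_k})]\Big)\le c_k\lambda^{k+1}s\Lambda^k\,\Nm(T).
\]
If $\partial T=0$, the same holds with $\Fill$ in place of $\F$.
\end{prop}

\begin{proof}
We choose successively partitions $(K^l_j)_j$ of $K$ with $K^l_j\subset B(y_j,2s)$, for $0\le l\le k$, and put
\[
 T_{j_0}:=T\rs K^0_{j_0},\qquad T_{j_0\dots j_l}:=(\partial T_{j_0\dots j_{l-1}})\rs K^l_{j_l},\qquad S_{j_1\dots j_l}:=\sum_{j_0}T_{j_0\dots j_l}.
\]
Thus $S_{j_1}=(\partial T)\rs K^1_{j_1}$ and $S_{j_1\dots j_l}=(\partial S_{j_1\dots j_{l-1}})\rs K^l_{j_l}$ for $l\ge2$.

For $l=0$ we use Lemma~\ref{l:grow} for $T$. For $0<l<k$ we use it for the cycles $\partial T_{j_0\dots j_{l-1}}$ with weight $1$, together with the cycles $\partial S_{j_1\dots j_{l-1}}$ (that is, $\partial T$ if $l=1$) with weight $1/s$. For $l=k$ the currents are $0$-dimensional and any partition will do. All these currents are integral. For $l\ge1$ put
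\[
 \sigma_l:=\sum\M(T_{j_0\dots j_l})+s^{-1}\sum\M(S_{j_1\dots j_l}).
\]
The lemma gives $\sigma_1\le(1+1/s)\M(\partial T)+(\Lambda/s)\M(T)$ and $\sigma_{l+1}\le(\Lambda/s)\sigma_l$. Therefore
\begin{equation}\label{e:sigma}
 \sigma_l\le(\Lambda/s)^l\,\Nm(T).
\end{equation}
Define $a_J:=T_J(1)$ for $J=(j_0,\dots,j_k)$. The bound on $\sum|a_J|$ follows from \eqref{e:sigma}.

Write $p_j:=f(y_j)$. Summing over all indices, define
\begin{align*}
 W_l&:=\sum p_{j_0}*\dots*p_{j_l}*f_\#T_{j_0\dots j_l},\\
 P_l&:=\sum p_{j_0}*\dots*p_{j_l}*\partial f_\#T_{j_0\dots j_l},\\
 U_l&:=\sum p_{j_1}*\dots*p_{j_l}*f_\#S_{j_1\dots j_l},
\end{align*}
with $U_0:=0$ and $P_{-1}:=f_\#T$. By our convention for cones, $P_k$ is the simplicial chain in the statement. Iterating the boundary formula for cones gives, for any integral current $Z$ with bounded support,
\[
 \partial(q_0*\dots*q_l*Z)=\sum_{i=0}^l(-1)^i\,q_0*\dots\widehat{q_i}\dots*q_l*Z-(-1)^l\,q_0*\dots*q_l*\partial Z .
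\]
Apply this to $W_l$, and in the $i$-th term sum first over $j_i$. The term $i=l$ gives $(-1)^lP_{l-1}$. For $l\ge1$, the term $i=0$ gives $U_l$. The terms with $0<i<l$ vanish, because $\sum_{j_i}T_{j_0\dots j_i}=\partial T_{j_0\dots j_{i-1}}$ is a cycle and the next operation applied to it is $\partial$. Hence $\partial W_l=U_l+(-1)^l(P_{l-1}-P_l)$, and so
\[
 f_\#T-P_k=\sum_{l=0}^k(-1)^l(\partial W_l-U_l).
\]
Both $T_{j_0\dots j_l}$ and $S_{j_1\dots j_l}$ are supported in $B(y_j,2s)$ for each of their indices $j$. So each nonzero iterated cone lies, together with its vertices, in a ball of radius $4\lambda s$. By \eqref{e:sigma},
\[
 \M(W_l)+\M(U_l)\le c_k\lambda^{k+1}s\Lambda^l\,\Nm(T).
\]
If $\partial T=0$, then all $U_l$ vanish.
\end{proof}

\subsection{Sparse graphs}
We recall the greedy spanner of \cite{ADDJS}.

\begin{lem}\label{l:span}
On every metric space with $N$ points there is a graph with at most $N^{3/2}$ edges in which any two points $x,y$ are joined by a path of length at most $3d(x,y)$. Here the length of an edge is the distance between its ends.
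\end{lem}

\begin{proof}
Go through the pairs in order of increasing distance, and add an edge whenever the pair is not yet joined by such a path. The graph has no $4$-cycle, since the last edge of such a cycle would not have been added. Thus two vertices have at most one common neighbor, so $\sum_v\binom{\deg v}2\le\binom N2$. The bound follows by convexity.
\end{proof}

\subsection{Proof of Theorem~\ref{t:count}}
Put $s:=\rho^{5/4}$. The zero current forms a class of its own. For every other $R$ choose centers $x_1,\dots,x_q$ of the covering balls, a maximal $\rho$-separated set $z_1,\dots,z_p$ in $\spt R$, and a maximal $s$-separated set $y_1,\dots,y_N$ in $\spt R$. Then $p\le C_0\rho^{-k}$ and $N\le C_0\rho^{-5k/4}$. We record the following data.
\begin{enumerate}
\item[(a)] The integers $\lfloor\|x_i-x_j\|/\rho\rfloor$.
\item[(b)] The number $p$, for each $z_i$ the index of a covering ball containing it, and the integers $\lfloor\|z_i-z_j\|/\rho\rfloor$.
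\item[(c)] The number $N$, and for each $y_i$ the index of a point $z_j$ within distance $\rho$.
\item[(d)] A graph as in Lemma~\ref{l:span} for the metric $\bar d(i,j):=\min\{\|y_i-y_j\|,\rho\}$ on $\{1,\dots,N\}$, and for each edge $ij$ the integer $\lfloor\log_2(\bar d(i,j)/s)\rfloor$.
\item[(e)] Integers $a_J$ as in Proposition~\ref{p:disc} for $R$ and the balls $B(y_i,s)$.
\end{enumerate}

There are at most $(2D/\rho+1)^{q^2/2}$ possibilities for (a). Given (a) and the indices in (b), each integer in (b) takes at most $4L+4$ values. So there are at most $\exp(C_L\rho^{-2k})$ possibilities for (b). The logarithm of the number of possibilities for (c) and (d) is at most
\[
 CN^{3/2}\log(1/\rho)\le C\rho^{-15k/8}\log(1/\rho).
\]
For (e) it is at most $C(\Lambda/s)^k\log(2N^{k+1}+1)\le C\rho^{-5k/4}\log^{k+1}(1/\rho)$. Both are at most $C\rho^{-2k}$. This gives the stated number of classes.

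Suppose that $R$ and $R'$ have the same data, and mark the objects belonging to $R'$ with primes. By (b) and (c),
\begin{equation}\label{e:add}
 \big|\,\|y_i-y_j\|-\|y'_i-y'_j\|\,\big|\le5\rho .
\end{equation}
By (d), we have $\bar d'\le2\bar d$ on edges, and hence $\bar d'\le6\bar d$ on all pairs. It follows that
\[
 \|y'_i-y'_j\|\le31\|y_i-y_j\| .
\]
Indeed, use $\bar d'\le6\bar d$ if $\|y_i-y_j\|<\rho/6$, and use \eqref{e:add} otherwise. So $y_i\mapsto y_i'$ extends to a $31$-Lipschitz map $f\colon E\to E$. On $\spt R$ this map changes distances by at most $5\rho+64s$, and Lemma~\ref{l:comp} gives $d_\F(R,f_\#R)\le C\rho$.

Now apply Proposition~\ref{p:disc} to $R$ with the map $f$, and to $R'$ with the identity. By (e), both applications produce the same simplicial chain. Therefore
\[
 \F(f_\#R-R')\le Cs\Lambda^k\le C\rho^{5/4}\log^k(1/\rho)\le C\rho,
\]
and $d_\F(R,R')\le C\rho$. For cycles, all these estimates hold for the filling distance. \qed

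\section{Proof of the entropy formula}\label{s:proof}

Since $\Pack\le\Cov$ and $d_\F\le d_{\mathrm{fill}}$, it suffices to bound $\Cov$ from above for both distances and to bound $\Pack$ from below for $d_\F$. We fix a small $\eta>0$. As before, $C$ depends only on $k,V,A$.

\subsection{The upper bound}
Let $\eps\le\eps_0$, $D\ge\eps$, $\rho=\eta\eps$ and $q:=\lfloor(1+C_0\eta)n(\eps)\rfloor$. After enlarging $C_0$ in Theorem~\ref{t:count} so that $q\le C_0\rho^{-k}$, that theorem applies to the currents $R$ given by Theorem~\ref{t:dec}. Choose one such $R$ from each class that contains one. The balls of radius $(1+C\eta)\eps$ around the chosen currents cover $\mathcal C$. If $A=0$, this is also true for the filling distance. Hence
\[
 \log\Cov\big(\mathcal C,(1+C\eta)\eps\big)\le\frac12(1+C\eta)^2n(\eps)^2\log\frac{3D}{\eta\eps}+C_L\eta^{-2k}\eps^{-2k}.
\]
The constant $C_L$ is independent of $\eps$ and $D$, and $n(\eps)$ is a constant multiple of $\eps^{-k}$. Letting $\eps\to0$ and $D/\eps\to\infty$, and then $\eta\to0$, we obtain the upper bound.

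\subsection{The lower bound}
Fix a nonzero cycle $S^0$ with compact support and
\[
 \Fill(S^0)\ge(1-\eta)\gamma\,\M(S^0)^{1+1/k}.
\]
In case (G), compact support can be arranged by Lemma~\ref{l:reg} with small $\rho$. In case (R), take a closed connected Riemannian manifold. Write $n:=n(\eps)$, and rescale $S^0$ to a cycle $S$ of mass $V/((k+1)n)$. By \eqref{e:n}, the number $\phi:=\Fill(S)$ satisfies
\begin{equation}\label{e:phi}
 (1-\eta)\frac\eps{kn}\le\phi\le\frac\eps{kn}.
\end{equation}
Put $h:=L\eps$, where $L$ is a large constant depending on $\eta,k,V$ and $S^0$. In particular we take $L$ so large that $\diam(\spt S)\le h$. We may assume that $h\le1$ and $D\ge128h$.

Let $N$ be the largest integer smaller than $(k+1)n$. Take $N$ disjoint copies of $\spt S$ with base points $p_1,\dots,p_N$. For $a=(a_{ij})\in[D/8,D/4]^{\binom N2}$, define a metric on their union $X_a$ by keeping the metric on each copy and putting
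\[
 d(x,y):=d(x,p_i)+a_{ij}+d(p_j,y)
\]
for $x$ in the $i$-th copy and $y$ in the $j$-th, $i\ne j$. The sum $T_a$ of the $N$ copies of $S$ is a cycle of mass less than $V$ and belongs to $\mathcal M_k(V,0,D)$.

\begin{lem}\label{l:match}
If $L$ is large enough, $\eps$ is small enough, and $d_\F(T_a,T_b)\le2\eps$, then there are a set $I\subset\{1,\dots,N\}$ with $|I|\ge(1-C\eta)n$ and an injection $\pi\colon I\to\{1,\dots,N\}$ such that $|a_{ij}-b_{\pi(i)\pi(j)}|\le8h$ for all distinct $i,j\in I$.
\end{lem}

\begin{proof}
Embed $X_a$ and $X_b$ into $E$ so that $T_a-T_b=U+\partial W$ with $\M(U)+\M(W)\le(2+\eta)\eps$. Match a base point of $X_a$ with one of $X_b$ if their distance is at most $4h$. Since $D/8>8h$, each base point has at most one partner. This defines $I$ and $\pi$, and it remains to estimate $|I|$.

An unmatched base point $p$ is at distance more than $4h$ from all other base points of both spaces. So the $2(N-|I|)$ balls $B(p,2h)$ around the unmatched points are disjoint. Fix one of them and put $\nu:=(\|U\|+\|W\|)(B(p,2h))$. By slicing with $u=\|\cdot-p\|$, choose $t\in(h,2h)$ such that the currents below are integral and $\M(\langle W,u,t\rangle)\le\|W\|(B(p,2h))/h$. The restriction of $T_a-T_b$ to $B(p,t)$ is a copy of $\pm S$, and it equals
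\[
 \partial(W\rs B(p,t))+\big(U\rs B(p,t)-\langle W,u,t\rangle\big).
\]
The bracket is a cycle of mass at most $\nu/h$. Hence
\[
 \phi\le\nu+\gamma_k(\nu/h)^{1+1/k}.
\]
By \eqref{e:phi} we have $\phi\le C\eps^{k+1}$. So if $\nu\le\phi$, the last term is at most $CL^{-1-1/k}\phi$, which is at most $\eta\phi$ for large $L$. In every case $\nu\ge(1-\eta)\phi$. Summing over the unmatched points gives
\[
 2(N-|I|)(1-\eta)^2\frac\eps{kn}\le(2+\eta)\eps .
\]
Since $N\ge(k+1)n-1$, the bound on $|I|$ follows.
\end{proof}

Let $q:=\lceil(1-C\eta)n\rceil$ with the constant of the lemma, and give the cube of parameters normalized Lebesgue measure. There are at most $(N+1)^N$ pairs $(I,\pi)$. So for fixed $b$, the parameters $a$ with $d_\F(T_a,T_b)\le2\eps$ lie in a set of measure at most
\[
 \theta:=(N+1)^N(128h/D)^{q(q-1)/2}.
\]
We can therefore choose, one after another, at least $1/\theta$ of the cycles $T_a$ with mutual distances greater than $2\eps$. In case (G) this gives
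\begin{equation}\label{e:low}
 \log\Pack(\mathcal C,\eps)\ge\frac{q(q-1)}2\log\frac{D}{128L\eps}-N\log(N+1).
\end{equation}
In case (R), the same inequality follows from the next lemma, a thin tube construction of the kind used in \cite{W11,SW}.

\begin{lem}
In case (R), every $T_a$ is a $d_\F$-limit of members of $\mathcal R_k(V,D)$.
\end{lem}

\begin{proof}
For small $\tau$, remove $N-1$ disjoint small balls from each $B(p_i,\tau)$. Join the $i$-th and $j$-th copies by a cylinder of length $a_{ij}$ over a $(k-1)$-sphere of diameter $O(\tau)$, respecting orientations. Smooth the metric near the junctions, leaving it unchanged on the copies outside the balls $B(p_i,\tau)$. This gives closed connected oriented manifolds $M_\tau$ with
\[
 \Vol(M_\tau)\to\M(T_a)<V,\qquad \diam M_\tau\le D/2+2h+o(1)\qquad(\tau\to0).
\]
So $M_\tau\in\mathcal R_k(V,D)$ for small $\tau$.

Fix a small $\sigma>0$, let $P$ be the restriction of $T_a$ to the complement of the balls $B(p_i,\sigma)$, and let $f_\tau\colon\spt P\to M_\tau$ be the inclusion. The $a_{ij}$ satisfy the triangle inequality. Since $k\ge2$, paths can be led around the removed balls with extra length $o(1)$. Hence $f_\tau$ changes distances by $o(1)$, uniformly. For $\tau<\sigma/2$ it does not increase distances smaller than $\sigma$, so it is $2$-Lipschitz for small $\tau$. By Lemma~\ref{l:comp}, $d_\F(P,f_{\tau\#}P)\to0$, and therefore
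\[
 \limsup_{\tau\to0}d_\F(T_a,[M_\tau])\le2\M(T_a-P).
\]
The right side tends to $0$ with $\sigma$.
\end{proof}

In \eqref{e:low} we have $N\log(N+1)=o(n^2)$, and $L$ is independent of $\eps$ and $D$. Letting $\eps\to0$ and $D/\eps\to\infty$, and then $\eta\to0$, we obtain the lower bound. This completes the proof of Theorems~\ref{t:main} and~\ref{t:riem}. \qed

\section{Existence of limits}\label{s:limits}

Finally we check that Theorem~\ref{t:main} implies the compactness theorem in its original form.

\begin{thm}[{Wenger \cite[Theorem 1.2]{W11}}]
Let $T_j\in\I_k(X_j)$ belong to $\mathcal M_k(V,A,D)$ for all $j$. After passing to a subsequence, the spaces $X_j$ embed isometrically into a complete metric space $Z$ in which $\F(T_j-T)\to0$ for some $T\in\I_k(Z)$. If all $T_j$ are cycles, the convergence holds in filling volume.
\end{thm}

\begin{proof}
By Theorem~\ref{t:main} the class is totally bounded, so we may assume $d_\F(T_j,T_{j+1})<2^{-j}$. Choose spaces $Z_j$ witnessing these inequalities. Glue $Z_{j-1}$, $Z_j$ and $X_j$ along $\spt T_j$ (at a point if $T_j=0$), and let $Z$ be the completion. In $Z$ we have
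\[
 T_j-T_{j+1}=U_j+\partial W_j,\qquad\M(U_j)+\M(W_j)<2^{-j}.
\]
For cycles we use $d_{\mathrm{fill}}$ and have $U_j=0$. The $T_j$ converge pointwise to the functional $T:=T_1-\sum U_j-\partial\sum W_j$, which satisfies the continuity and locality axioms for currents. We show that it has finite mass.

Let $\nu:=\|T_1\|+\sum(\|U_j\|+\|W_j\|)$, and choose compact sets $K_l$ with $\nu(Z\setminus K_l)\le4^{-l}$. Put
\[
 \chi_l:=\max\{0,1-2^l\dist(\cdot,K_l)\},\qquad\psi_{m,j}:=\chi_m\cdots\chi_j .
\]
Then $1-\psi_{m,j}=\sum_{l=m}^jg_l$, where $g_l:=\chi_m\cdots\chi_{l-1}(1-\chi_l)$ takes values in $[0,1]$, is $2^{l+1}$-Lipschitz and vanishes on $K_l$. Let $f$ be a bounded Lipschitz function and $\pi$ a $k$-tuple of $1$-Lipschitz functions. Writing $T_j=T_1-\sum_{i<j}(U_i+\partial W_i)$ and using locality, we get $|T_j(fg_l,\pi)|\le C_f2^{-l}$ with $C_f$ depending only on $f$. Hence
\[
 |T_j(f,\pi)|\le\int|f|\,\psi_{m,j}\,d\|T_j\|+2C_f2^{-m}.
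\]
For fixed $m$, the measures $\psi_{m,j}\|T_j\|$ are uniformly tight. Indeed, each of them is tight, those with $j\ge l\ge m$ are concentrated within distance $2^{-l}$ of $K_l$, and $Z$ is complete. By Prokhorov's theorem they converge weakly, along one subsequence for all $m$, to measures $\mu_1\le\mu_2\le\dots$ of mass at most $V$. With $\mu:=\sup_m\mu_m$ we obtain $|T(f,\pi)|\le\int|f|\,d\mu$.

The same argument applies to $\partial T=\partial T_1-\partial\sum U_j$, so $T$ is a normal current. By the closure theorem \cite[Theorem 8.5]{AK}, a normal current which is the pointwise limit of integral currents with bounded $\Nm$ is integral. Thus $T\in\I_k(Z)$. In the identity
\[
 T_j-T=\sum_{i\ge j}U_i+\partial\sum_{i\ge j}W_i
\]
both sums are integer rectifiable. The boundary of the first is $\partial T_j-\partial T$, so both boundaries have finite mass and both sums are integral. Their masses tend to $0$, which proves the theorem.
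\end{proof}

\end{document}
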